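\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newcommand\R{\mathbb{R}}
\newcommand\CM{\mathcal{M}}
\newcommand\dist{\operatorname{dist}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\title[Subdyadic estimates without decompositions]{Subdyadic square function estimates without subdyadic decompositions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the pointwise estimate of Beltran and Bennett for Fourier multipliers with subdyadic regularity. It uses only Plancherel's theorem, the Cauchy--Schwarz inequality and scaling, and it applies to every nonnegative Sobolev exponent. We also recover their weighted $L^2$ multiplier inequality, with one fewer Hardy--Littlewood maximal operator.
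\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Square functions often turn questions about cancellation into comparisons between positive quantities. The model is Stein's proof \cite{Stein} of the H\"ormander--Mikhlin theorem, in which the operator $T_m$ with Fourier multiplier $m$ is shown to satisfy\footnote{The constant implicit in $\lesssim$ may depend on the fixed parameters, the fixed auxiliary functions and the constant in the hypothesis on $m$. It never depends on $f$, $w$, or a position, frequency or scale. We write $A\sim B$ for $A\lesssim B\lesssim A$.}
\[
g(T_mf)(x)\lesssim g_\lambda^*(f)(x).
\]
After this the multiplier plays no further part: a reverse bound for $g$ and a forward bound for $g_\lambda^*$ together give a bound for $T_m$. Beltran and Bennett \cite{BB} extended this scheme to oscillatory multipliers of the kind studied by Miyachi \cite{Mi}, such as $|\xi|^{-\beta}e^{i|\xi|^\alpha}$. They did so by cutting frequency space into balls much smaller than the dyadic annuli. Our aim is to show that no such decomposition is needed.

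Fix $\alpha,\beta\in\R$ and let $\Omega:=\{\xi\in\R^d\setminus\{0\}:|\xi|^\alpha\geq1\}$. The multipliers $m\in L^2_{\mathrm{loc}}(\R^d\setminus\{0\})$ that concern us satisfy
\begin{equation}\label{hyp}
\|m\Psi_B\|_{\dot H^\theta}\lesssim |B|^{1/2}\dist(B,0)^{-\beta-(1-\alpha)\theta},\qquad 0\leq\theta\leq\sigma,
\end{equation}
uniformly over $\alpha$-subdyadic balls $B$ and normalised bump functions $\Psi_B$ adapted to them. Such a ball has radius comparable to $\dist(B,0)^{1-\alpha}$; see Definition \ref{def}.

Let $\phi$ be a Schwartz function with $\widehat\phi$ supported in $\{1/2\leq|\xi|\leq2\}$, and write $\phi_t:=t^{-d}\phi(\cdot/t)$ for $t>0$. The square functions of \cite{BB} are given by
\begin{align*}
g_{\alpha,\beta}(f)(x)^2&:=\int_{t^\alpha\leq1}\int_{|y-x|\leq t^{1-\alpha}}|f*\phi_t(y)|^2\frac{dy}{t^{(1-\alpha)d+2\beta}}\frac{dt}{t},\\
g^*_{\alpha,0,\lambda}(f)(x)^2&:=\int_{t^\alpha\leq1}\int_{\R^d}|f*\phi_t(y)|^2\Big(1+\frac{|x-y|}{t^{1-\alpha}}\Big)^{-d\lambda}\frac{dy}{t^{(1-\alpha)d}}\frac{dt}{t}.
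\end{align*}
Unless otherwise stated $f\in L^2(\R^d)$, and $(T_mf)*\phi_t$ means the inverse Fourier transform of the integrable function $m\widehat f\,\widehat\phi(t\,\cdot)$.

\begin{theorem}\label{thm:point}
Let $m$ satisfy \eqref{hyp} for some $\sigma\geq0$, and suppose that at least one of $\widehat\phi$ and $m$ vanishes outside $\Omega$. Then, with $\lambda=2\sigma/d$,
\[
g_{\alpha,\beta}(T_mf)(x)\lesssim g^*_{\alpha,0,\lambda}(f)(x)\qquad\text{for every }x\in\R^d.
\]
\end{theorem}

It is a standing convention in \cite{BB} that $\widehat\phi$ vanishes outside $\Omega$. Theorem \ref{thm:point} therefore contains the main result of that paper, \cite[Theorem 1]{BB}, which is the case $\sigma>d/2$.

The original proof constructs a lattice-based partition of unity and then has three stages. An almost-orthogonality argument decouples the square function into pieces. Each piece is estimated by splitting a kernel into near and far parts and applying a convolution inequality that requires $\lambda>1$. Finally the pieces are recoupled by a local Bessel inequality, obtained from Poisson summation. The same three stages appear in Vergara's recent extension to logarithmic scales \cite{Ve26}, and subdyadic decompositions also underlie the related work in \cite{Be,Ve25}.

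We replace all of this by one identity. Multiplying $T_mf$ by a band-limited spatial cutoff convolves $m\widehat f$ with a bump function. If that bump function is a \emph{square}, the convolution is
\begin{equation}\label{idea}
\int_{\R^d}\big[\psi(\xi-\eta)m(\eta)\big]\big[\psi(\xi-\eta)\widehat f(\eta)\big]\,d\eta.
\end{equation}
The hypothesis controls the first factor in $H^\sigma$, and Plancherel's theorem computes the mean square in $\xi$ of the $H^{-\sigma}$ norm of the second. There are no pieces to separate or reassemble.

The ingredients have their own history. A band-limited cutoff is already used in \cite{BB}, and the weighted Cauchy--Schwarz inequality is the core of Stein's argument. Factoring a window in two is a device from time-frequency analysis: B\'enyi, Gr\"ochenig, Okoudjou and Rogers \cite[Section 3]{BGOR}, following Cordero and Gr\"ochenig \cite{CG}, use it for multipliers on modulation spaces. For $\sigma>d/2$, Lemma \ref{lem} below is also closely related to Strichartz's description \cite{St} of the pointwise multipliers of $H^\sigma$. We do not appeal to any of these results. Our contribution is the observation that \eqref{idea} gives Theorem \ref{thm:point} directly.

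To reach the weighted inequality of \cite{BB} one also needs reverse and forward bounds, and we include their proofs. A weight is any measurable function with values in $[0,\infty]$. We write $M^k$ for the $k$th iterate of the Hardy--Littlewood maximal operator $M$, and
\[
\CM_{\alpha,\beta}w(x):=\sup_{t^\alpha\leq1}\ \sup_{|y-x|\leq t^{1-\alpha}}|B(y,t)|^{2\beta/d-1}\int_{B(y,t)}w.
\]

\begin{theorem}\label{thm:rev}
Suppose that
\begin{equation}\label{norm}
\int_0^\infty\widehat\phi(t\xi)\frac{dt}{t}=1,\qquad\xi\neq0.
\end{equation}
If $\widehat f\in L^1+L^2$ and $f*\phi_t=0$ whenever $t^\alpha>1$, then for every weight $w$,
\[
\int_{\R^d}|f|^2w\lesssim\int_{\R^d}g_{\alpha,\beta}(f)^2\,\CM_{\alpha,\beta}M^4w.
\]
\end{theorem}

This is \cite[Theorem 2]{BB}, with a small correction to the support hypothesis that we explain in Section \ref{sec:cor}. Our proof is a shortened form of the original one. Like that proof, it uses the classical inequality of Wilson \cite{Wi89} and P\'erez \cite{Pe} for Calder\'on--Zygmund operators. This is the only result beyond textbook facts that we quote, and it is not used for Theorem \ref{thm:point}.

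\begin{theorem}\label{thm:for}
If $\lambda>1$, then for every weight $w$,
\[
\int_{\R^d}g^*_{\alpha,0,\lambda}(f)^2w\lesssim\int_{\R^d}|f|^2Mw.
\]
\end{theorem}

In \cite[Theorem 3]{BB} this appears with the larger weight $M^2w$, and is deduced from Wilson's work on the intrinsic square function \cite{Wi07}. We use instead the elementary level-set argument of Chang, Wilson and Wolff \cite{CWW}. The three theorems combine as follows.

\begin{corollary}\label{cor}
Let $m$ vanish outside $\Omega$ and satisfy \eqref{hyp} for some $\sigma>d/2$. Then for every weight $w$,\footnote{So that $T_mf$ is defined as a function, we take $f$ with $m\widehat f\in L^1+L^2$. This is automatic when $m$ is bounded.}
\[
\int_{\R^d}|T_mf|^2w\lesssim\int_{\R^d}|f|^2\,M\CM_{\alpha,\beta}M^4w.
\]
\end{corollary}

This implies \cite[Corollary 4]{BB}, where the weight on the right is $M^2\CM_{\alpha,\beta}M^4w$.

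\subsubsection*{Structure of the paper}
Section \ref{sec:window} turns \eqref{idea} into an estimate at unit scale, and Section \ref{sec:point} rescales it to prove Theorem \ref{thm:point}. The remainder concerns the weighted consequences: Theorems \ref{thm:rev} and \ref{thm:for} are proved in Section \ref{sec:weights} and Corollary \ref{cor} in Section \ref{sec:cor}, using two classical inequalities that are derived in the appendix.

\section{The sliding window}\label{sec:window}

We use the convention $\widehat f(\xi)=\int f(x)e^{-2\pi ix\cdot\xi}dx$, denote the inverse transform by $F^\vee$, and set
\[
\|F\|_{H^s}:=\|(1+|\cdot|)^sF^\vee\|_2,\qquad\|F\|_{\dot H^s}:=\||\cdot|^sF^\vee\|_2.
\]
The terms in \eqref{hyp} have the following meaning, as in \cite{BB}. The constants $0<c\leq C$ and the integer $N$ are fixed, and their values will not matter.

\begin{definition}\label{def}
A ball $B$ of radius $r(B)$ at distance $\delta>0$ from the origin is \emph{$\alpha$-subdyadic} if $\delta^\alpha\geq1$ and $c\delta^{1-\alpha}\leq r(B)\leq C\delta^{1-\alpha}$. A \emph{normalised bump function adapted to $B$} is a smooth function $\Psi_B$, supported in the concentric double $2B$, with $\|D^\gamma\Psi_B\|_\infty\leq(2r(B))^{-|\gamma|}$ for $|\gamma|\leq N$.
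\end{definition}

Fix $0<\varepsilon\leq1/12$ with $2\varepsilon<2^{-|1-\alpha|}c$. Our window is a smooth, even, nonnegative function $\psi\not\equiv0$ supported in $B(0,\varepsilon)$. We write $\psi^\xi:=\psi(\cdot-\xi)$.

\begin{lemma}\label{lem}
Let $\sigma\geq0$, $h\in L^2$ and $\mu\widehat h\in L^1$. Suppose that $\|\mu\psi^\xi\|_{H^\sigma}\leq A$ for every $\xi$ such that $\mu\widehat h\psi^\xi\not\equiv0$. Then
\[
\int_{|y|\leq1}|T_\mu h(y)|^2dy\lesssim A^2\int_{\R^d}\frac{|h(y)|^2}{(1+|y|)^{2\sigma}}\,dy,
\]
with a constant depending only on $\psi$ and $\sigma$.
\end{lemma}

\begin{proof}
Let $\Theta:=(\psi^2)^\vee$. For $|y|\leq1$ we have $\Theta(y)=\int\psi(\xi)^2\cos(2\pi y\cdot\xi)\,d\xi\geq\frac12\int\psi^2$. The Fourier transform of $\Theta\,T_\mu h$ is $\psi^2*(\mu\widehat h)$, and by Plancherel's theorem and the Cauchy--Schwarz inequality,
\[
|\psi^2*(\mu\widehat h)(\xi)|=\Big|\int_{\R^d}(\mu\psi^\xi)(\widehat h\psi^\xi)\Big|\leq A\|\widehat h\psi^\xi\|_{H^{-\sigma}}.
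\]
This holds for all $\xi$, since the integral is zero when $\mu\widehat h\psi^\xi\equiv0$. Hence
\[
\int_{|y|\leq1}|T_\mu h|^2\lesssim\|\Theta\,T_\mu h\|_2^2\leq A^2\int_{\R^d}\|\widehat h\psi^\xi\|_{H^{-\sigma}}^2\,d\xi.
\]
Now $(\widehat h\psi^\xi)^\vee(z)=\int h(z-u)\psi^\vee(u)e^{2\pi iu\cdot\xi}du$, so Plancherel's theorem in $\xi$ gives
\begin{align*}
\int_{\R^d}\|\widehat h\psi^\xi\|_{H^{-\sigma}}^2\,d\xi
&=\int_{\R^d}\int_{\R^d}\frac{|h(z-u)|^2|\psi^\vee(u)|^2}{(1+|z|)^{2\sigma}}\,du\,dz\\
&\leq\|\psi\|_{H^\sigma}^2\int_{\R^d}\frac{|h(y)|^2}{(1+|y|)^{2\sigma}}\,dy,
\end{align*}
where the last step uses $1+|z-u|\leq(1+|z|)(1+|u|)$.
\end{proof}

\section{Proof of Theorem \ref{thm:point}: rescaling}\label{sec:point}

Fix $x$ and $t$ with $t^\alpha\leq1$, and set
\[
\rho:=t^{1-\alpha},\qquad h(y):=f*\phi_t(x+\rho y),\qquad\mu:=m(\cdot/\rho),
\]
so that $T_\mu h(y)=(T_mf)*\phi_t(x+\rho y)$. We check that Lemma \ref{lem} applies with $A\lesssim t^\beta$.

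Suppose that $\mu\widehat h\psi^\xi\not\equiv0$, and let $\Psi:=\psi^\xi(\rho\,\cdot)$. There is then a point $\zeta$ with $m(\zeta)\widehat\phi(t\zeta)\Psi(\zeta)\neq0$. In particular $1/2\leq t|\zeta|\leq2$. By hypothesis $\zeta$ or $t\zeta$ lies in $\Omega$, and since $t^\alpha\leq1$ we have $\zeta\in\Omega$ in both cases. The ball $B$ of radius $c|\zeta|^{1-\alpha}$ whose closest point to the origin is $\zeta$ is therefore $\alpha$-subdyadic.

The number $\rho\,r(B)=c(t|\zeta|)^{1-\alpha}$ is comparable to $1$ and exceeds $2\varepsilon$. The support of $\Psi$ contains $\zeta$ and has diameter at most $2\varepsilon/\rho<r(B)$, so it lies in $2B$. Also $\|D^\gamma\Psi\|_\infty\lesssim\rho^{|\gamma|}\sim r(B)^{-|\gamma|}$. Thus $\Psi$ is a bounded multiple of a normalised bump function adapted to $B$, and \eqref{hyp} gives
\[
\|\mu\psi^\xi\|_{\dot H^\theta}=\rho^{d/2-\theta}\|m\Psi\|_{\dot H^\theta}\lesssim\rho^{d/2-\theta}\rho^{-d/2}\,t^{\beta+(1-\alpha)\theta}=t^\beta.
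\]
Taking $\theta=0$ and $\theta=\sigma$, we obtain $\|\mu\psi^\xi\|_{H^\sigma}\lesssim t^\beta$.

In the original variables, the conclusion of Lemma \ref{lem} reads
\[
\int_{|y-x|\leq\rho}|(T_mf)*\phi_t(y)|^2dy\lesssim t^{2\beta}\int_{\R^d}|f*\phi_t(y)|^2\Big(1+\frac{|x-y|}{\rho}\Big)^{-2\sigma}dy.
\]
Dividing by $\rho^dt^{2\beta}$ and integrating against $dt/t$ over $t^\alpha\leq1$ proves Theorem \ref{thm:point}. \qed

\section{Proofs of Theorems \ref{thm:rev} and \ref{thm:for}: the reverse and forward bounds}\label{sec:weights}

Both proofs begin by smoothing the weight. If $\phi=\omega*\kappa$ with $\omega$ and $\kappa$ Schwartz functions, then the Cauchy--Schwarz inequality gives, for any weight $v$,
\begin{equation}\label{smooth}
\int_{\R^d}|f*\phi_t|^2v\leq\|\kappa\|_1\int_{\R^d}|f*\omega_t(y)|^2\Big(\int_{\R^d}|\kappa(u)|\,v(y+tu)\,du\Big)dy.
\end{equation}
Fix $\lambda>1$ and let $R_\rho(y):=\rho^{-d}(1+|y|/\rho)^{-d\lambda}$. As $R_1$ is radially decreasing and integrable, for all $y,z\in\R^d$ we have
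\begin{equation}\label{move}
R_\rho*v(y)\leq\Big(1+\frac{|y-z|}{\rho}\Big)^{d\lambda}R_\rho*v(z)\lesssim\Big(1+\frac{|y-z|}{\rho}\Big)^{d\lambda}Mv(z).
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:rev}]
Apply \eqref{smooth} with $v=M^3w$, $\omega=\phi$ and $\widehat\kappa=1$ on the support of $\widehat\phi$. By \eqref{move}, the inner integral is $\lesssim R_t*M^3w(y)\lesssim\inf_{B(y,t)}M^4w$. Proposition \ref{prop}(b) and the hypothesis on $f$ then give
\[
\int_{\R^d}|f|^2w\lesssim\int_{t^\alpha\leq1}\int_{\R^d}|f*\phi_t(y)|^2\Big(\inf_{B(y,t)}M^4w\Big)dy\frac{dt}{t}.
\]
The infimum is at most the mean of $M^4w$ over $B(y,t)$, which is $\lesssim t^{-2\beta}\CM_{\alpha,\beta}M^4w(x)$ whenever $|x-y|\leq t^{1-\alpha}$. Averaging over these $x$,
\[
\inf_{B(y,t)}M^4w\lesssim\int_{|x-y|\leq t^{1-\alpha}}\CM_{\alpha,\beta}M^4w(x)\frac{dx}{t^{(1-\alpha)d+2\beta}},
\]
and Fubini's theorem finishes the proof.
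\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:for}]
Let $\omega:=\Delta\psi$, which has integral zero and is supported in $B(0,1)$. Since $\varepsilon\leq1/12$, we have $\widehat\psi(\xi)\geq\frac12\int\psi$ for $|\xi|\leq2$. So $\widehat\omega$ has no zeros on the support of $\widehat\phi$, and $\phi=\omega*\kappa$ for a Schwartz function $\kappa$.

If $t^\alpha\leq1$ then $\rho:=t^{1-\alpha}\geq t$, and \eqref{move} gives
\[
R_\rho*w(y+tu)\lesssim(2+|u|)^{d\lambda}\inf_{B(y,t)}Mw.
\]
By Fubini's theorem, \eqref{smooth} and Proposition \ref{prop}(a),
\begin{align*}
\int_{\R^d}g^*_{\alpha,0,\lambda}(f)^2w
&=\int_{t^\alpha\leq1}\int_{\R^d}|f*\phi_t(y)|^2\,R_{t^{1-\alpha}}*w(y)\,dy\frac{dt}{t}\\
&\lesssim\int_0^\infty\int_{\R^d}|f*\omega_t(y)|^2\Big(\inf_{B(y,t)}Mw\Big)dy\frac{dt}{t}
\lesssim\int_{\R^d}|f|^2Mw.\qedhere
\end{align*}
\end{proof}

\section{Proof of Corollary \ref{cor}}\label{sec:cor}

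The statement does not involve $\phi$, so we may choose it. Take $\widehat\phi$ radial, supported in $\{1/2\leq|\xi|\leq2\}\cap\{|\xi|^\alpha\leq1\}$, and satisfying \eqref{norm}. If $t^\alpha>1$ and $\xi\in\Omega$, then $|t\xi|^\alpha>1$ and so $\widehat\phi(t\xi)=0$. Since $m$ vanishes outside $\Omega$, it follows that $(T_mf)*\phi_t=0$ for such $t$. With $W:=\CM_{\alpha,\beta}M^4w$ and $\lambda=2\sigma/d>1$, Theorems \ref{thm:rev}, \ref{thm:point} and \ref{thm:for} give in turn
\[
\int_{\R^d}|T_mf|^2w\lesssim\int_{\R^d}g_{\alpha,\beta}(T_mf)^2W\lesssim\int_{\R^d}g^*_{\alpha,0,\lambda}(f)^2W\lesssim\int_{\R^d}|f|^2MW,
\]
which is the corollary. \qed

\medskip
We end with a remark on this choice of $\phi$. In \cite{BB}, Theorem \ref{thm:rev} is stated for all $f$ with $\widehat f$ supported in $\Omega$. For the $\phi$ just chosen, that statement follows from ours. If instead $\widehat\phi$ is supported in $\Omega$, as in \cite{BB}, our theorem covers $\widehat f$ supported in $\{|\xi|^\alpha\geq2^{|\alpha|}\}$, and for $\alpha\neq0$ some such margin is necessary. Indeed, take $w\equiv1$, $\beta=0$ and $\widehat f$ supported in $\{1\leq|\xi|^\alpha\leq1+\delta\}$. Only the scales $(1+\delta)^{-1}\leq t^\alpha\leq1$ contribute to $g_{\alpha,0}(f)$, so $\|g_{\alpha,0}(f)\|_2^2\lesssim\delta\|f\|_2^2$, and the reverse bound fails as $\delta\to0$. This is why Theorem \ref{thm:point} allows the support condition to fall on either $\widehat\phi$ or $m$.

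\section{Appendix: Two classical weighted inequalities}

We use the following case of the theorem of Wilson and P\'erez; see \cite[Theorem 1.1]{Pe} and \cite{Wi89}. If $K$ is a Schwartz function with
\begin{equation}\label{CZ}
\|\widehat K\|_\infty\leq A,\qquad|K(x)|\leq A|x|^{-d},\qquad|\nabla K(x)|\leq A|x|^{-d-1},
\end{equation}
then for all $u\in C_c^\infty(\R^d)$ and all weights $w$,
\begin{equation}\label{WP}
\int_{\R^d}|K*u|^2w\leq C_dA^2\int_{\R^d}|u|^2M^3w.
\end{equation}
By truncation and Fatou's lemma, \eqref{WP} holds for all smooth bounded $u$.

The proof of (a) below is the level-set argument of \cite{CWW}. That of (b) is a variant of the randomisation in \cite{BH,BB}.

\begin{proposition}\label{prop}
Let $w$ be a weight.
\begin{enumerate}
\item[(a)] If $\omega\in C_c^\infty(B(0,1))$ has integral zero and $f\in L^2$, then
\[
\int_0^\infty\int_{\R^d}|f*\omega_t(y)|^2\Big(\inf_{B(y,t)}w\Big)dy\frac{dt}{t}\lesssim\int_{\R^d}|f|^2w.
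\]
\item[(b)] If $\phi$ satisfies \eqref{norm} and $\widehat f\in L^1+L^2$, then
\[
\int_{\R^d}|f|^2w\lesssim\int_0^\infty\int_{\R^d}|f*\phi_t(y)|^2M^3w(y)\,dy\frac{dt}{t}.
\]
\end{enumerate}
\end{proposition}

\begin{proof}
(a) Let $f^\tau:=f\mathbf 1_{\{w>\tau\}}$. If $\inf_{B(y,t)}w>\tau$, then $f*\omega_t(y)=f^\tau*\omega_t(y)$. The left-hand side is therefore at most
\[
\int_0^\infty\int_0^\infty\|f^\tau*\omega_t\|_2^2\frac{dt}{t}\,d\tau\lesssim\int_0^\infty\|f^\tau\|_2^2\,d\tau=\int_{\R^d}|f|^2w,
\]
by Plancherel's theorem and the bound $|\widehat\omega(\xi)|\lesssim\min(|\xi|,|\xi|^{-1})$.

(b) Let $f_k:=\int_{2^k}^{2^{k+1}}f*\phi_t\,dt/t$, which is smooth and bounded. Choose $\widehat\chi\in C_c^\infty(\R^d\setminus\{0\})$ equal to $1$ on $\{1/4\leq|\xi|\leq2\}$, so that $\chi_{2^k}*f_k=f_k$. For independent uniform random signs $s_k$, put
\[
K:=\sum_{|k|\leq n}s_k\chi_{2^k},\qquad u:=\sum_{|k|\leq n}s_kf_k.
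\]
Then $\mathbb E(K*u)=\sum_{|k|\leq n}f_k$. The kernel $K$ satisfies \eqref{CZ} uniformly in $n$ and the signs, because $\chi$ is Schwartz and the supports of the functions $\widehat\chi(2^k\cdot)$ have bounded overlap. Hence by \eqref{WP},
\[
\int_{\R^d}\Big|\sum_{|k|\leq n}f_k\Big|^2w\leq\mathbb E\int_{\R^d}|K*u|^2w\lesssim\mathbb E\int_{\R^d}|u|^2M^3w=\sum_{|k|\leq n}\int_{\R^d}|f_k|^2M^3w.
\]
By \eqref{norm} and dominated convergence, $\sum_{|k|\leq n}\widehat f_k\to\widehat f$ in $L^1+L^2$, so the sums on the left converge to $f$ almost everywhere along a subsequence. Fatou's lemma and the bound $|f_k|^2\leq\int_{2^k}^{2^{k+1}}|f*\phi_t|^2dt/t$ complete the proof.
\end{proof}

\end{document}
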